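\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand\g{\mathfrak g}
\newcommand\U{\mathcal U}
\newcommand\Walg{\mathcal W}
\newcommand\J{\mathcal J}
\newcommand\B{\mathcal B}
\newcommand\LL{\mathcal L}
\newcommand\FF{\mathcal F}
\newcommand\XX{\mathcal X}
\newcommand\RR{\mathcal R}
\newcommand\Var{\mathfrak X}
\newcommand\Orb{\mathbb O}
\newcommand\Ob{{\overline{\mathbb O}}}
\newcommand\BQ{\mathbb Q}
\newcommand\BC{\mathbb C}
\newcommand\KK{\mathsf K}
\newcommand\bA{\bar A}
\newcommand\dcell{\mathbf c}
\DeclareMathOperator{\Spr}{Spr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\Prim}{Pr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\VA}{V}
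\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\cc}{cc}
\DeclareMathOperator{\res}{res}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}

\title[Finite dimensional modules over W-algebras]{A short proof of the
Losev--Ostrik classification of finite dimensional irreducible modules over W-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\Walg$ be the finite W-algebra of a nilpotent element $e$ in a semisimple Lie algebra $\g$.
The finite dimensional irreducible $\Walg$-modules lying over a given primitive ideal of $U(\g)$
form one orbit of the component group $A(e)$. For integral central characters, Losev and Ostrik
described this orbit in terms of Lusztig's subgroup of the corresponding left cell. We give a short
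proof of their theorem, including singular characters and exceptional cells. It compares
characteristic cycles of Harish-Chandra bimodules with those of $\Walg$-modules. It uses neither
fusion categories, nor reduction modulo $p$, nor tables of cells.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Finite W-algebras}
Let $\g$ be a semisimple Lie algebra over an algebraically closed field of characteristic $0$. Write
$G$ for its simply connected group, $W$ for its Weyl group and $\U$ for its enveloping algebra. Fix a
nilpotent orbit $\Orb\subset\g$ and $e\in\Orb$. The finite W-algebra $\Walg$ of Premet \cite{P}
quantizes a transverse slice to $\Orb$ at $e$. This paper concerns its finite dimensional irreducible
modules with integral central character.

\subsection{Known classification results}
The group $A:=Z_G(e)/Z_G(e)^\circ$ permutes the finite dimensional irreducible $\Walg$-modules.
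Losev \cite{HC} showed that the orbits are indexed by the set $\Prim_\Orb(\U)$ of primitive ideals with
associated variety $\Ob$. Let $Y_\J$ be the orbit indexed by $\J$. The classification then comes
down to finding the $A$-set $Y_\J$.

We know of two solutions for integral central characters. The first is due to Losev and Ostrik
\cite{LO}. They show that the $\Walg$-modules in question form an indecomposable module over a
multi-fusion category of Harish-Chandra bimodules. They combine this with an injectivity theorem that
Dodd \cite{Dodd} proved in characteristic $p$, and finish type by type. Three exceptional cells
require the separate paper \cite{O}. The second solution, by Bezrukavnikov and Losev \cite{BL}, also
handles non-integral characters, which we do not consider. It rests on localization in characteristic
$p$ and on the Bezrukavnikov--Mirkovi\'c theorem on canonical bases in the $K$-theory of Springer fibers.

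\subsection{Main theorem}
An ideal $\J\in\Prim_\Orb(\U)$ with integral central character determines a left cell $\sigma$ inside a
two-sided cell $\dcell\subset W$. Let $[\sigma]\subset[\dcell]$ be the cell modules, and let
$\Spr=\Spr(\Orb)$ be the Springer representation of $W\times A$. Denote by $\Spr^\dcell$ the sum of
the irreducible $W$-submodules of $\Spr$ that occur in $[\dcell]$. Lusztig's quotient $\bA$ is the image
of $A$ in $\operatorname{GL}(\Spr^\dcell)$, see \cite[13.1]{Lu1}. In \cite{Lu2} Lusztig attached to
$\sigma$ a conjugacy class of subgroups $H_\sigma\subset\bA$. As in \cite[1.3]{LO}, we take as its
defining property the isomorphism of $A$-modules
\begin{equation}\label{eq:H}
\BQ(\bA/H_\sigma)\cong\Hom_W([\sigma],\Spr).
\end{equation}
For simple $\g$, Lemma \ref{Lem:conj} confirms that \eqref{eq:H} singles out at most one conjugacy
class. In general one takes the product over the simple factors.

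\begin{Thm}[{\cite[Theorem 1.1]{LO}}]\label{Thm:main}
Suppose that the central character of $\J\in\Prim_\Orb(\U)$ is integral, and let $\sigma$ be the left
cell of $\J$. Then $Y_\J\cong\bA/H_\sigma$ as $A$-sets.
\end{Thm}

\subsection{Discussion}
A finite dimensional $\Walg$-module $N$ with trivial central character has a cycle $\cc(N)\in\Spr$.
The right module $N^*$ has a cycle $\cc'(N^*)\in\Spr$. The characteristic cycle of the bimodule $\U/\J$
lives on the Steinberg variety, and we show that its fiber over $e$ is
\[
\sum_{N\in Y_\J}\cc(N)\otimes\cc'(N^*).
\]
By a theorem of Kashiwara and Tanisaki, the characteristic cycle map for bimodules is a $W$-equivariant
isomorphism. If the cycles $\cc(N)$ are linearly independent, and likewise the $\cc'(N^*)$, then a few
lines of linear algebra give $\BQ(Y_\J)\cong\Hom_W([\sigma],\Spr)$. This replaces the multi-fusion
categories, the indecomposability theorem and the case analysis of \cite{LO}.

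Linear independence is the content of Dodd's theorem, and we prove it afresh. Up to sign, the intersection
matrix of the cycles is the matrix of the Euler form. We write down its inverse, using only that a
two-sided ideal of $\BQ W$ has a unit.

Several tools are borrowed. The cycle map is a version of Dodd's. We construct it with
$\mathbb Z$-algebras, following Gordon and Stafford \cite{GS} and, for W-algebras, Ginzburg
\cite[\S6]{Gi}. Proposition \ref{Prop:index} is an elementary case of an index formula familiar from
\cite{KS} and \cite[\S6]{BLPW}. Cycles of bimodules over quantized symplectic resolutions are studied
in \cite[\S6]{BPW}. In that generality, injectivity of the cycle map is a result of Baranovsky and
Ginzburg quoted in \cite{BL2}. We use no theorem from \cite{LO}, \cite{BL} or \cite{Dodd}.

\subsection{Structure of the paper}
Sections \ref{S:HC} and \ref{S:W} state the results that we quote: classical facts about $\U$, and
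properties of Losev's restriction functor. In Section \ref{S:cycles} we construct the cycles and
establish their properties. Theorem \ref{Thm:main} is proved in Section \ref{S:proof}.

\subsection{Conventions and notation}
All objects in Theorem \ref{Thm:main} are defined over $\overline\BQ$ and decompose along the simple
factors of $\g$. The set $Y_\J$ consists of the irreducible modules of a finite dimensional algebra
(Theorem \ref{Thm:W}), so it does not change under extension of an algebraically closed field.
We may therefore assume that the field is $\BC$ and that $\g$ is simple. We identify $\g^*$ with $\g$.

Let $P^+$ be the set of dominant integral weights. We write $L(\nu)$ for the irreducible module of
highest weight $\nu-\rho$, and $\J(\nu)$ for its annihilator. The quotients of $\U$ and $\Walg$ by its
central character are $\U_\nu$ and $\Walg_\nu$. Thus $\rho$ is the trivial central character.
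Grothendieck groups have rational coefficients, and $\BQ(Y)$ is the vector space with basis $Y$.
Filtrations are ascending, exhaustive and bounded below. For an equidimensional variety $T$, we let
$H(T)$ be the $\BQ$-span of its irreducible components.

\section{Preliminaries on Harish-Chandra bimodules and cells}\label{S:HC}
A Harish-Chandra (HC) bimodule is a finitely generated $\U$-bimodule on which $\operatorname{ad}\g$
acts locally finitely. Good filtrations on HC bimodules are taken to be $G$-stable, and $\VA(X)\subset\g$
is the associated variety of $X$.

\subsection{Localization and translation functors}\label{SS:loc}
Let $\B$ be the flag variety. For $\lambda\in P^+$, let $\LL_\lambda$ be the line bundle of weight
$\lambda-\rho$, so that $\Gamma(\LL_\lambda)=L(\lambda)$ for regular $\lambda$. Let $\U_{\lambda,\mu}$
be the HC bimodule of global differential operators from $\LL_\mu$ to $\LL_\lambda$, filtered by order.
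The vanishing theorem of \cite{Br} gives
\begin{equation}\label{eq:gr}
\gr\U_{\lambda,\mu}=\Gamma(T^*\B,\LL_\lambda\otimes\LL_\mu^{-1})\qquad\text{if }\lambda-\mu\in P^+.
\end{equation}
By \cite{BB}, we have $\U_{\lambda,\lambda}=\U_\lambda$, and $\Gamma$ is exact on $\LL_\lambda$-twisted
$D$-modules. For regular $\lambda$ it is an equivalence, with inverse $\Loc$. Consequently, for
regular $\mu$ and any $\U_\mu$-module $M$,
\begin{equation}\label{eq:BB}
\U_{\lambda,\mu}\otimes_\U M=\Gamma(\LL_\lambda\otimes\LL_\mu^{-1}\otimes\Loc M),
\quad\text{in particular}\quad \U_{\lambda,\mu}\otimes_\U\U_{\mu,\nu}=\U_{\lambda,\nu}.
\end{equation}
Indeed, both sides are right exact in $M$ and agree on free modules.

For $\mu=\rho$, the functor \eqref{eq:BB} is the translation functor from $\rho$ to $\lambda$
\cite[\S2]{BeGi}. It takes $L(w\rho)$ to $L(w\lambda)$ whenever $w$ is longest in $wW_\lambda$
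\cite[4.12]{J}. Every ideal in $\Prim_\Orb(\U_\lambda)$ equals $\J(w\lambda)$ for such a $w$, and then
$\J(w\rho)\in\Prim_\Orb(\U_\rho)$ \cite[5.4--5.8]{J}. By definition, these two ideals have the same left
cell, namely the one containing $w$.

\subsection{Cell modules}\label{SS:cells}
Let $\KK$ be the Grothendieck group of HC $\U_\rho$-bimodules. It does not change if the left central
character is allowed to be generalized. So projective functors act on $\KK$ from the left. This is the
coherent continuation action of $W$, in which wall-crossing acts by $1+s$. By \cite{BG}, the map
$\BQ W\to\KK$, $a\mapsto a[\U_\rho]$, is bijective. Since $\U_\rho$ has finite global dimension, we can set
\[
[X]*[X']=\sum_i(-1)^i[\Tor_i^{\U_\rho}(X,X')].
\]
For a projective functor $\theta$, the right module $\theta(\U_\rho)$ is projective, and
$\theta(\U_\rho)\otimes_\U X'=\theta(X')$. So the bijection above is an isomorphism of algebras
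$\BQ W\cong(\KK,*)$.

Let $\KK_{\partial\Orb}\subset\KK_\Ob\subset\KK$ be spanned by the bimodules with associated variety in
$\Ob\setminus\Orb$ and in $\Ob$, respectively. They are two-sided ideals, because $\VA(X)$ can be read
off from either annihilator of $X$. By the description of cells through primitive ideals
\cite[\S2]{BV}, we have $[\dcell]=\KK_\Ob/\KK_{\partial\Orb}$. If $\J\in\Prim_\Orb(\U_\rho)$ has left
cell $\sigma$, then $[\sigma]\subset[\dcell]$ is the left submodule spanned by the simple bimodules with
right annihilator $\J$. The class of $\U/\J$ in $[\dcell]$ belongs to $[\sigma]$, since there are no
proper inclusions among the ideals in $\Prim_\Orb(\U)$.

\subsection{Springer representation and characteristic cycles}\label{SS:Spr}
Let $\pi:T^*\B\to\g$ be the moment map. The fiber $\B_e=\pi^{-1}(e)$ is equidimensional, of dimension $d$
say, and $\Spr=H(\B_e)$. We normalize the Springer action so that $e=0$ gives the sign representation,
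as it does for $[\dcell]$.

Let $Z=T^*\B\times_\g T^*\B$ be the Steinberg variety. Changing the sign of the second covector
identifies it with the union of the conormal bundles to the $G$-orbits in $\B\times\B$. Let
$H(Z)_\Ob\subset H(Z)$ be spanned by the components lying over $\Ob$. Those that dominate $\Ob$ are the
varieties $\overline{G(C\times C')}$, where $C,C'$ are components of $\B_e$. Define
\[
\res:H(Z)_\Ob\twoheadrightarrow(\Spr\otimes\Spr)^A,\qquad
\res(\alpha)=\sum_{C,C'}\alpha_{C,C'}\,[C]\otimes[C'],
\]
where $\alpha_{C,C'}$ is the coefficient of $\overline{G(C\times C')}$ in $\alpha$.

The antiautomorphism $x\mapsto-x$ of $\g$ turns an HC $\U_\rho$-bimodule $X$ into a left
$\U_\rho\otimes\U_\rho$-module. Its localization is a $G$-equivariant $D$-module on $\B\times\B$.
Let $\CC(X)\in H(Z)$ be the characteristic cycle of this $D$-module.

\begin{Thm}\label{Thm:KT}
\begin{enumerate}
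\item \textup{(\cite{KL,Ho}; see also \cite[3.4, 3.5]{CG})} The space $H(Z)$ is the two-sided regular
representation of $W$. The subspace $H(Z)_\Ob$ is $W\times W$-stable, and $\res$ is
$W\times W$-equivariant. Moreover, $\Spr=\bigoplus_V E_V\otimes V$, where the $A$-modules $V$ are
absolutely irreducible and pairwise non-isomorphic, and so are the $W$-modules $E_V$.
\item \textup{(\cite{KT,T})} The map $\CC:\KK\to H(Z)$ is an isomorphism of left $W$-modules.
\item \textup{(\cite[1.9]{BoBr})} The support of $\CC(X)$ maps onto $\VA(X)$. In particular,
$\CC(\KK_\Ob)\subset H(Z)_\Ob$.
\end{enumerate}
\end{Thm}

Thus $\res\circ\CC$ descends to a map $\phi:[\dcell]\to(\Spr\otimes\Spr)^A$. It is $W$-linear for the
action on the first tensor factor.

\begin{Cor}\label{Cor:hom}
Every $W$-linear map $[\sigma]\to\Spr$ is the restriction of $(1\otimes\xi)\circ\phi$ for some
$\xi\in\Spr^*$.
\end{Cor}
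\begin{proof}
Through $\CC$, the module $[\sigma]$ is a subquotient of $H(Z)_\Ob$. By complete reducibility, our
map is induced by a $W$-linear map $f:H(Z)_\Ob\to\Spr$. In
$(\Spr\otimes\Spr)^A=\bigoplus_VE_V\otimes E_V$, each $E_V$ already occurs as often as in the regular
representation. Hence no $E_V$ occurs in $\ker(\res)$, and $f$ factors through $\res$. By Schur's lemma,
the $W$-linear maps $(\Spr\otimes\Spr)^A\to\Spr$ are the contractions $1\otimes\xi$ with
$\xi\in\bigoplus_VE_V^*\otimes V^*=\Spr^*$.
\end{proof}

\section{Preliminaries on W-algebras}\label{S:W}
Choose an $\mathfrak{sl}_2$-triple $(e,h,f)$. Put $S=e+\ker\operatorname{ad}f$ and $Q=Z_G(e,h,f)$, so
that $A=Q/Q^\circ$. The action map $G\times S\to\g$ is smooth, and $S\cap\Ob=\{e\}$. The scheme
$\tilde S=\pi^{-1}(S)$ is a smooth variety of dimension $2d$ \cite[\S\S1, 2]{Gi}. The group $Q$ acts on
the filtered algebra $\Walg$, and $\gr\Walg=\BC[S]$ with its positive Kazhdan grading.

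\begin{Thm}[\cite{HC}]\label{Thm:W}
There is a functor $X\mapsto X_\dagger$ from HC $\U$-bimodules to $Q$-equivariant $\Walg$-bimodules with
the following properties.
\begin{enumerate}
\item It is exact and monoidal, and $(\U_\lambda)_\dagger=\Walg_\lambda$.
\item A good filtration on $X$ induces a $Q$-stable filtration on $X_\dagger$ with
$\gr X_\dagger=\gr X\otimes_{\BC[\g]}\BC[S]$. This identification is $Q$-equivariant, and it is natural
with respect to filtered bimodule maps $X\to X'$ and $X\otimes_\U X'\to X''$.
\item For $\J\in\Prim_\Orb(\U)$, the algebra $(\U/\J)_\dagger=\Walg/\J_\dagger$ is finite dimensional and
semisimple. Its irreducible modules form one $A$-orbit $Y_\J$. The sets $Y_\J$ with
$\J\in\Prim_\Orb(\U_\lambda)$ partition the finite dimensional irreducible $\Walg_\lambda$-modules.
\end{enumerate}
\end{Thm}

For (1) and (2) see \cite[3.3, 3.4]{HC}, and compare \cite[\S4]{Gi}. The functor comes from a monoidal
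functor on Rees bimodules, which modulo $\hbar$ is restriction to $S$. For (3) see \cite[1.2]{HC}.
Semisimplicity is Theorem 1.2.2 there, applied to the intersection of the annihilators of the modules
in $Y_\J$.

\section{Cycles of finite dimensional modules}\label{S:cycles}
\subsection{Main result}
Let $Y$ be the finite set of finite dimensional irreducible $\Walg_\rho$-modules, and let
$Y^*=\{N^*:N\in Y\}$ be the corresponding set of right modules. The finite dimensional irreducible
bimodules are the $N_1\otimes N_2^*$. So $\bullet_\dagger$ induces a map
\[
\psi:\KK_\Ob\to\BQ(Y)\otimes\BQ(Y^*).
\]
It kills $\KK_{\partial\Orb}$, and Theorem \ref{Thm:W}(3) says that
\begin{equation}\label{eq:unit}
\psi[\U/\J]=\sum_{N\in Y_\J}[N]\otimes[N^*],\qquad\J\in\Prim_\Orb(\U_\rho).
\end{equation}

\begin{Thm}\label{Thm:cc}
There are $A$-equivariant linear maps $\cc:\BQ(Y)\to\Spr$ and $\cc':\BQ(Y^*)\to\Spr$ such that
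\begin{enumerate}
\item $\phi=(\cc\otimes\cc')\circ\psi$ on $[\dcell]$;
\item $\cc$ and $\cc'$ are injective.
\end{enumerate}
\end{Thm}

We construct the maps in \ref{SS:constr}, prove (1) in \ref{SS:compare}, and prove (2) in
\ref{SS:index} and \ref{SS:nondeg}.

\subsection{Construction of the cycles}\label{SS:constr}
Let $R=\bigoplus_{k\geqslant0}R_k$ be a finitely generated commutative algebra, generated by $R_1$ over
$R_0$. Suppose that $R$ has a second grading, for which $R_0$ is positively graded. Put $\Var=\Proj R$.
Let $\Var_0\subset\Var$ be the fiber over the vertex of $\Spec R_0$, and assume that it is
equidimensional.

A \emph{quantization} of $\Var$ is a family $B$ of filtered spaces $B_{mn}$, $m\geqslant n\geqslant0$,
with associative unital filtered products $B_{lm}\otimes B_{mn}\to B_{ln}$, such that:
\begin{itemize}
\item $\gr B_{mn}=R_{m-n}$, compatibly with products;
\item $B_{mn}$ is a Morita equivalence between $B_{mm}$ and $B_{nn}$, and
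$B_{lm}\otimes_{B_{mm}}B_{mn}=B_{ln}$.
\end{itemize}
A $B$-module is a family of spaces $M_m$ with associative unital actions $B_{lm}\otimes M_m\to M_l$.
We call it \emph{free} if it is a finite sum of modules $(B_{mn})_{m\geqslant n}$ with shifted filtrations.

A finite dimensional $B_{00}$-module $N$ gives a $B$-module with finite dimensional components
$N_m=B_{m0}\otimes_{B_{00}}N$, which are exact in $N$. A \emph{good filtration} for $N$ is a $B$-module
filtration on some tail $(N_m)_{m\geqslant m_0}$ such that $\bigoplus_m\gr N_m$ is finitely generated over
$R$. Equivalently, it is induced by a surjection from a free module. So good filtrations exist.
Each of them defines a coherent sheaf $\FF$ on $\Var$. This sheaf is supported on $\Var_0$, because every
$\gr N_m$ is a finite dimensional graded $R_0$-module. The \emph{cycle of $N$} is the element of
$H(\Var_0)$ that records the lengths of $\FF$ at the generic points of $\Var_0$.

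Comparing generators shows that two good filtrations satisfy $F_{i-c}\subset F'_i\subset F_{i+c}$ on a
common tail, with $c$ independent of $i$ and $m$. The usual argument with the intermediate filtrations
$F_i+F'_{i+k}$ \cite[Appendix D]{HTT} then shows that they give the same cycle. A good filtration induces
good filtrations on submodules and quotients, so the cycle is additive in $N$.

We need three quantizations. Fix a large multiple $\nu$ of $\rho$ and put $\LL=\LL_{\rho+\nu}$. Then
$\bigoplus_k\Gamma(T^*\B,\LL^k)$ is generated in degrees $0$ and $1$, and its $\Proj$ is $T^*\B$. Put
$D_{mn}=\U_{\rho+m\nu,\,\rho+n\nu}$.

\smallskip
(a) By \eqref{eq:gr}, \eqref{eq:BB} and Theorem \ref{Thm:W}(1),(2), the spaces $B_{mn}=(D_{mn})_\dagger$
quantize $\tilde S$. Here $R_k=\Gamma(T^*\B,\LL^k)\otimes_{\BC[\g]}\BC[S]$, $B_{00}=\Walg_\rho$ and
$\Var_0=\B_e$. This defines $\cc$.

(b) Let $D^t_{mn}$ be $D_{mn}$ with its two sides exchanged by $x\mapsto-x$. The spaces
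$B'_{mn}=(D^t_{mn})_\dagger$ quantize $(-\pi)^{-1}(S)$, with $B'_{00}=\Walg_\rho^{opp}$. We identify this
variety with $\tilde S$ by the same change of sign as in \ref{SS:Spr}. This defines $\cc'$.

(c) The spaces $B_{mn}\otimes B'_{mn}$ quantize $\tilde S\times\tilde S$. So a finite dimensional
$\Walg_\rho$-bimodule has a cycle in $\Spr\otimes\Spr$. The tensor product of good filtrations for $N_1$
and $N_2^*$ is good for $N_1\otimes N_2^*$, and it gives the external product of the two sheaves. Hence
the cycle map for bimodules is $\cc\otimes\cc'$.
\smallskip

The group $Q$ acts on $B$ and $B'$ by filtered automorphisms, inducing its natural action on $\tilde S$.
Therefore $\cc$ and $\cc'$ are $A$-equivariant.

\subsection{$\bullet_\dagger$ vs characteristic cycles}\label{SS:compare}
\begin{proof}[Proof of Theorem \ref{Thm:cc}(1)]
Let $X$ be an HC $\U_\rho$-bimodule with $\VA(X)\subset\Ob$, and let $\XX$ be its localization on
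$\B\times\B$. Choose a $G$-stable good filtration on $\XX$. Then $\gr\XX$ is a $G$-equivariant coherent
sheaf on the scheme $Z$, with cycle $\CC(X)$. Write $(m)$ for the twist by $\LL^m\boxtimes\LL^m$.
By \eqref{eq:BB} for $\g\oplus\g$,
\[
X_m:=\Gamma(\XX(m))=D_{m0}\otimes_\U X\otimes_\U D_{m0}^t.
\]
Since $\bullet_\dagger$ is monoidal, the spaces $(X_m)_\dagger$ form the module attached to $X_\dagger$
over the quantization (c).

Filter $X_m$ by the global sections of the filtration on $\XX(m)$. For $m\gg0$, Serre vanishing on $Z$
gives $\gr X_m=\Gamma(Z,\gr\XX(m))$, so this filtration is good. By Theorem \ref{Thm:W}(2), the spaces
$(X_m)_\dagger$ acquire compatible filtrations with
\[
\bigoplus_{m\gg0}\gr(X_m)_\dagger=\bigoplus_{m\gg0}\Gamma(Z,\gr\XX(m))\otimes_{\BC[\g]}\BC[S].
\]
This is a good filtration for $X_\dagger$. Its sheaf $\FF$ is the restriction of $\gr\XX$ to
$Z_S:=Z\times_\g S\subset\tilde S\times\tilde S$.

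The action map $G\times Z_S\to Z$ is a base change of $G\times S\to\g$, so it is smooth. It pulls
$\gr\XX$ back to $\mathcal O_G\boxtimes\FF$. Smooth pull-back preserves generic lengths. Hence the length
of $\FF$ along $C\times C'$ equals that of $\gr\XX$ along $\overline{G(C\times C')}$. In other words, the
cycle of $X_\dagger$ is $\res\CC(X)$.
\end{proof}

\subsection{Euler form vs intersection form}\label{SS:index}
\begin{Prop}\label{Prop:index}
For finite dimensional $\Walg_\rho$-modules $N,N'$, the space $\bigoplus_i\Ext^i_{\Walg_\rho}(N,N')$ is
finite dimensional, and
\[
\chi(N,N'):=\sum_i(-1)^i\dim\Ext^i_{\Walg_\rho}(N,N')=(-1)^d\,\cc(N)\cdot\cc(N').
\]
The dot denotes the intersection number in $\tilde S$. The same holds for right modules and $\cc'$.
\end{Prop}
\begin{proof}
We use quantization (a). The proof for (b) is identical.

{\it Step 1.} Choose good filtrations for $N,N'$, with sheaves $\FF,\FF'$. Take $m_0$ so large that
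$\gr N'_n=\Gamma(\FF'(n))$ and $H^{>0}(\FF'(n))=0$ for all $n\geqslant m_0$. Lifting homogeneous generators
of $\bigoplus_{m\geqslant m_0}\gr N_m$ gives a map from a free module $P_0$ to $(N_m)_{m\geqslant m_0}$
that is surjective on every filtration term. Since $R$ is Noetherian, we can repeat this for the kernel,
and so on. We obtain a free resolution $P_\bullet$, possibly infinite, such that $\gr P_\bullet$ resolves
$\bigoplus_{m\geqslant m_0}\gr N_m$. All its generators lie in components $n\geqslant m_0$.

Let $C^\bullet=\Hom_B(P_\bullet,(N'_m)_{m\geqslant m_0})$. This is a filtered complex. Each term is a
finite sum of spaces $N'_n$, so it is finite dimensional.

{\it Step 2.} Fix $i$, and take $m$ larger than the indices $n$ of all generators of
$P_0,\dots,P_{i+1}$. The $m$th component of $P_\bullet$ is a projective resolution of the
$B_{mm}$-module $N_m$. Also $\Hom_{B_{mm}}(B_{mn},N'_m)=N'_n$ by Morita equivalence. Therefore
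\[
H^i(C^\bullet)=\Ext^i_{B_{mm}}(N_m,N'_m)=\Ext^i_{\Walg_\rho}(N,N').
\]

{\it Step 3.} The complex $\gr P_\bullet$ gives a resolution $\mathcal P_\bullet$ of $\FF$ by sums of
sheaves $\mathcal O(-n)$ with $n\geqslant m_0$. By the choice of $m_0$, we have
$\gr C^\bullet=\Hom(\mathcal P_\bullet,\FF')$, and this complex computes
$\Ext^\bullet_{\tilde S}(\FF,\FF')$. The latter has finite total dimension, because $\tilde S$ is smooth
and the supports are projective. The spectral sequence of $C^\bullet$ now gives the finiteness claim and
the equality $\chi(N,N')=\chi(\FF,\FF')$.

{\it Step 4.} Embed $\tilde S$ as an open subset of a smooth projective variety. There
$\operatorname{ch}\FF$ equals $\cc(N)$ plus terms of codimension greater than $d$, and likewise for
$\FF'$. The dimension is $2d$, so Hirzebruch--Riemann--Roch gives
$\chi(\FF,\FF')=(-1)^d\cc(N)\cdot\cc(N')$.
\end{proof}

\subsection{Non-degeneracy of the Euler form}\label{SS:nondeg}
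We regard elements of $\BQ(Y)\otimes\BQ(Y^*)$ as $Y\times Y$ matrices. Let $E$ be the matrix with entries
$E_{N,N'}=\chi(N',N)=\chi(N^*,N'^*)$.

\begin{Lem}\label{Lem:mult}
For $x,y\in\KK_\Ob$ we have $\psi(x*y)=\psi(x)\,E\,\psi(y)$.
\end{Lem}
\begin{proof}
An HC $\U_\rho$-bimodule $X$ has a resolution by HC bimodules $L\otimes\U_\rho$, where $L$ is a finite
dimensional $G$-module. These are free as right $\U_\rho$-modules. Each $(L\otimes\U_\rho)_\dagger$ is a
free right $\Walg_\rho$-module, because its associated graded is $L\otimes\gr\Walg_\rho$. As
$\bullet_\dagger$ is exact and monoidal, it follows that
\[
\Tor_i^{\U_\rho}(X,X')_\dagger=\Tor_i^{\Walg_\rho}(X_\dagger,X'_\dagger).
\]
The alternating sum of the right hand sides is additive in both arguments. For irreducible bimodules,
\[
\Tor_i^{\Walg_\rho}(N_1\otimes N_2^*,N_3\otimes N_4^*)
=N_1\otimes\Ext^i_{\Walg_\rho}(N_3,N_2)^*\otimes N_4^*,
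\]
and the alternating sum is $E_{N_2,N_3}\,[N_1]\otimes[N_4^*]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:cc}(2)]
Let $u\in\KK_\Ob$ be the sum of the classes $[\U/\J]$ over all $\J\in\Prim_\Orb(\U_\rho)$. By
\eqref{eq:unit}, $\psi(u)$ is the identity matrix. The two-sided ideal $\KK_\Ob$ of the semisimple algebra
$\KK\cong\BQ W$ has a unit $z$. Lemma \ref{Lem:mult} gives
\[
1=\psi(u)=\psi(z*u)=\psi(z)\,E.
\]
So $E$ is invertible. By Proposition \ref{Prop:index}, $(-1)^dE$ is the Gram matrix of the vectors
$\cc(N)$, $N\in Y$, and also that of the vectors $\cc'(N^*)$. Hence both families are linearly independent.
\end{proof}

\section{Proof of the main theorem}\label{S:proof}
\subsection{Trivial central character}
\begin{Prop}\label{Prop:perm}
If $\J\in\Prim_\Orb(\U_\rho)$ has left cell $\sigma$, then $\BQ(Y_\J)\cong\Hom_W([\sigma],\Spr)$ as
$A$-modules.
\end{Prop}
\begin{proof}
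Consider the map
\[
\Phi:\Spr^*\to\Hom_W([\sigma],\Spr),\qquad\Phi(\xi)=(1\otimes\xi)\circ\phi|_{[\sigma]}.
\]
It is $A$-equivariant because $\phi$ takes $A$-invariant values. It is surjective by Corollary
\ref{Cor:hom}. We claim that its kernel is the annihilator of
$M:=\operatorname{span}\{\cc'(N^*):N\in Y_\J\}$.

If a bimodule $X$ has right annihilator $\J$, then $X_\dagger$ is a right $\Walg/\J_\dagger$-module. By
Theorem \ref{Thm:cc}(1), we get $\phi([\sigma])\subset\Spr\otimes M$. So $\Phi$ kills the annihilator of
$M$. Conversely, suppose that $\Phi(\xi)=0$. Evaluating on $[\U/\J]\in[\sigma]$ and using \eqref{eq:unit}
gives
\[
\sum_{N\in Y_\J}\xi(\cc'(N^*))\,\cc(N)=0.
\]
Since $\cc$ is injective, $\xi$ vanishes on $M$. This proves the claim.

Thus $\Hom_W([\sigma],\Spr)\cong M^*$. Since $\cc'$ is injective and $A$-equivariant, $M$ is the
permutation module $\BQ(Y_\J)$, which is self-dual.
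\end{proof}

\subsection{Arbitrary integral central character}
\begin{Prop}\label{Prop:wall}
Let $\lambda\in P^+$, let $w$ be longest in $wW_\lambda$, and suppose that
$\J(w\lambda)\in\Prim_\Orb(\U)$. Then $Y_{\J(w\lambda)}\cong Y_{\J(w\rho)}$ as $A$-sets.
\end{Prop}
\begin{proof}
By \ref{SS:loc}, the algebra
\[
\begin{pmatrix}\U_{\rho,\rho}&\U_{\rho,\lambda}\\ \U_{\lambda,\rho}&\U_{\lambda,\lambda}\end{pmatrix}
\quad\text{acts on}\quad
\begin{pmatrix}\U_{\rho,\rho}\\ \U_{\lambda,\rho}\end{pmatrix}\otimes_\U L(w\rho)
=\begin{pmatrix}L(w\rho)\\ L(w\lambda)\end{pmatrix}.
\]
Let $\RR$ be its image in the endomorphisms of this module, and let $\epsilon,\epsilon'$ be the two diagonal
idempotents. Then $\epsilon\RR\epsilon=\U/\J(w\rho)$ and $\epsilon'\RR\epsilon'=\U/\J(w\lambda)$. By
\eqref{eq:BB}, the product $\epsilon'\RR\epsilon\otimes_\U\epsilon\RR\epsilon'\to\epsilon'\RR\epsilon'$ is
surjective.

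Apply the exact monoidal functor $\bullet_\dagger$. We get an algebra $\RR_\dagger$ with an action of $Q$
that fixes $\epsilon$ and $\epsilon'$. Its corners are $\Walg/\J(w\rho)_\dagger$ and
$\Walg/\J(w\lambda)_\dagger$, and $\RR_\dagger\epsilon\RR_\dagger=\RR_\dagger$.

For an idempotent $p$ in any ring, $M\mapsto pM$ is a bijection from the irreducible modules with
$pM\neq0$ to the irreducible modules of the corner ring. Taking $p=\epsilon$ identifies the set of all
irreducible $\RR_\dagger$-modules with $Y_{\J(w\rho)}$. Taking $p=\epsilon'$ then gives a $Q$-equivariant
injection $Y_{\J(w\lambda)}\hookrightarrow Y_{\J(w\rho)}$. Both sets are single orbits, so it is bijective.
\end{proof}

\subsection{From the permutation module to the orbit}
\begin{Lem}\label{Lem:conj}
Two subgroups $H,H'\subset\bA$ with $\BQ(\bA/H)\cong\BQ(\bA/H')$ are conjugate.
\end{Lem}
\begin{proof}
The center of $G$ acts trivially on $\Spr$, so $\bA$ is a quotient of the component group taken in the
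adjoint group. As $\g$ is simple, $\bA$ is abelian or one of $S_3,S_4,S_5$ \cite[6.1, 8.4]{CM}. In the
abelian case, $H$ is the kernel of the action on $\BQ(\bA/H)$.

In $S_n$, the character of $\BQ(\bA/H)$ gives the number of elements of $H$ of each cycle type. So it
determines the order of $H$, whether $H$ is cyclic, and whether $H$ contains a transposition. In $S_5$,
the only orders shared by non-conjugate subgroups are the following.
\[
\begin{array}{r|l}
2&\langle(12)\rangle,\quad\langle(12)(34)\rangle\\
4&\langle(1234)\rangle,\quad\langle(12),(34)\rangle,\quad\langle(12)(34),(13)(24)\rangle\\
6&\langle(123)(45)\rangle,\quad S_3,\quad\langle(123),(12)(45)\rangle\\
12&S_3\times S_2,\quad\operatorname{Alt}_4
\end{array}
\]
In $S_4$ only the first two rows occur, and in $S_3$ none. The two properties above separate the entries
of each row.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
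By Proposition \ref{Prop:wall} and the last paragraph of \ref{SS:loc}, we may assume that $\J$ has central
character $\rho$. Proposition \ref{Prop:perm} gives $\BQ(Y_\J)\cong\Hom_W([\sigma],\Spr)$. The group $A$
acts on the right hand side through $\bA$. So the orbit $Y_\J$ has the form $\bA/H$ for a subgroup $H$
satisfying \eqref{eq:H}. By Lemma \ref{Lem:conj}, $H$ is conjugate to $H_\sigma$.
\end{proof}

\begin{thebibliography}{BLPW}
\bibitem[BV]{BV} D. Barbasch, D. Vogan, \emph{Primitive ideals and orbital integrals in complex
exceptional groups}, J. Algebra 80 (1983), 350--382.
\bibitem[BB]{BB} A. Beilinson, J. Bernstein, \emph{Localisation de $\g$-modules}, C. R. Acad. Sci. Paris
292 (1981), 15--18.
\bibitem[BeGi]{BeGi} A. Beilinson, V. Ginzburg, \emph{Wall-crossing functors and $D$-modules}, Represent.
Theory 3 (1999), 1--31.
\bibitem[BG]{BG} J. Bernstein, S. Gelfand, \emph{Tensor products of finite and infinite dimensional
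representations of semisimple Lie algebras}, Compositio Math. 41 (1980), 245--285.
\bibitem[BL1]{BL} R. Bezrukavnikov, I. Losev, \emph{On dimension growth of modular irreducible
representations of semisimple Lie algebras}, arXiv:1708.01385.
\bibitem[BL2]{BL2} R. Bezrukavnikov, I. Losev, \emph{Etingof conjecture for quantized quiver varieties},
arXiv:1309.1716.
\bibitem[BoBr]{BoBr} W. Borho, J.-L. Brylinski, \emph{Differential operators on homogeneous spaces III},
Invent. Math. 80 (1985), 1--68.
\bibitem[BLPW]{BLPW} T. Braden, A. Licata, N. Proudfoot, B. Webster, \emph{Quantizations of conical
symplectic resolutions II}, arXiv:1407.0964.
\bibitem[BPW]{BPW} T. Braden, N. Proudfoot, B. Webster, \emph{Quantizations of conical symplectic
resolutions I}, arXiv:1208.3863.
\bibitem[Br]{Br} B. Broer, \emph{Line bundles on the cotangent bundle of the flag variety}, Invent. Math.
113 (1993), 1--20.
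\bibitem[CG]{CG} N. Chriss, V. Ginzburg, \emph{Representation theory and complex geometry},
Birkh\"auser, 1997.
\bibitem[CM]{CM} D. Collingwood, W. McGovern, \emph{Nilpotent orbits in semisimple Lie algebras},
Van Nostrand Reinhold, 1993.
\bibitem[D]{Dodd} C. Dodd, \emph{Injectivity of a certain cycle map for finite dimensional W-algebras},
arXiv:1009.2456.
\bibitem[Gi]{Gi} V. Ginzburg, \emph{Harish-Chandra bimodules for quantized Slodowy slices}, Represent.
Theory 13 (2009), 236--271.
\bibitem[GS]{GS} I. Gordon, J. T. Stafford, \emph{Rational Cherednik algebras and Hilbert schemes II},
Duke Math. J. 132 (2006), 73--135.
\bibitem[Ho]{Ho} R. Hotta, \emph{On Springer's representations}, J. Fac. Sci. Univ. Tokyo Sect. IA 28
(1981), 863--876.
\bibitem[HTT]{HTT} R. Hotta, K. Takeuchi, T. Tanisaki, \emph{$D$-modules, perverse sheaves, and
representation theory}, Birkh\"auser, 2008.
\bibitem[J]{J} J. C. Jantzen, \emph{Einh\"ullende Algebren halbeinfacher Lie-Algebren}, Springer, 1983.
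\bibitem[KS]{KS} M. Kashiwara, P. Schapira, \emph{Deformation quantization modules}, Ast\'erisque 345
(2012).
\bibitem[KT]{KT} M. Kashiwara, T. Tanisaki, \emph{The characteristic cycles of holonomic systems on a flag
manifold related to the Weyl group algebra}, Invent. Math. 77 (1984), 185--198.
\bibitem[KL]{KL} D. Kazhdan, G. Lusztig, \emph{A topological approach to Springer's representations},
Adv. Math. 38 (1980), 222--228.
\bibitem[L]{HC} I. Losev, \emph{Finite-dimensional representations of W-algebras}, Duke Math. J. 159
(2011), 99--143.
\bibitem[LO]{LO} I. Losev, V. Ostrik, \emph{Classification of finite dimensional irreducible modules over
W-algebras}, Compos. Math. 150 (2014), 1024--1076; arXiv:1202.6097.
\bibitem[Lu1]{Lu1} G. Lusztig, \emph{Characters of reductive groups over a finite field}, Ann. of Math.
Studies 107, Princeton, 1984.
\bibitem[Lu2]{Lu2} G. Lusztig, \emph{Leading coefficients of character values of Hecke algebras}, Proc.
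Sympos. Pure Math. 47, Part 2 (1987), 235--262.
\bibitem[O]{O} V. Ostrik, \emph{Tensor categories attached to exceptional cells in Weyl groups}, Int. Math.
Res. Not. (2014).
\bibitem[P]{P} A. Premet, \emph{Special transverse slices and their enveloping algebras}, Adv. Math. 170
(2002), 1--55.
\bibitem[T]{T} T. Tanisaki, \emph{Holonomic systems on a flag variety associated to Harish-Chandra modules
and representations of a Weyl group}, Adv. Stud. Pure Math. 6 (1985), 139--154.
\end{thebibliography}
\end{document}
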